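\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear]{natbib}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ass}{Assumption}
\newtheorem{defn}{Definition}[section]
\newtheorem*{conj}{Conjecture}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\d}{\,\mathrm{d}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\wrho}{\overline{\rho}}

\title{Worst-Case S-Shaped Risk under Dependence Uncertainty and the Quantile Mixture Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

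\begin{document}
\maketitle

\begin{abstract}
We determine the worst-case risk of a sum with known marginals and unknown dependence for every S-shaped distortion risk measure with a spectral density. The marginals may be heterogeneous and need no moments; their densities are assumed to be decreasing over the levels that receive weight. Earlier exact results for such marginals cover concave and convex distortions, value-at-risk and range value-at-risk. The main step shows that a single dependence structure maximizes a whole chain of capped tail means at once. This reduces the worst case to a concave maximization over one monotone function. We then settle a conjecture of Chen, Liu, Liu and Wang, which asserts that averaging the quantile functions of such marginals enlarges the set of attainable distributions of the sum. The conjecture is false for every number of risks, even for rescaled copies of one distribution. The ordering of worst-case values that it predicts holds for every S-shaped distortion, but fails for an explicit inverse S-shaped one.
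\end{abstract}

\section{Introduction}
\label{sec:intro}

Worst cases do not usually add. When a criterion is an average of simpler criteria, the average of their worst-case values is only an upper bound, since different terms may call for different scenarios. The bound is exact when one scenario is worst for all terms. A criterion can often be decomposed in many ways, so it is natural to look for a decomposition with this property. We find one for a basic problem of risk management, in which the marginal distributions of losses $X_1,\ldots,X_n$ are known, their dependence is not, and one seeks the largest possible risk of $S=X_1+\cdots+X_n$.

A distortion risk measure averages the quantiles of $S$ against a weight function, called its spectrum. If the spectrum is nondecreasing, the risk measure is coherent \citep{acerbi2002} and comonotonic losses are the worst case. Such spectra put their greatest weight on the extreme tail, which makes the associated estimators non-robust \citep{cont2010}. The usual robust alternatives have spectra that rise and then fall. They include range value-at-risk (RVaR) and smoothed versions of value-at-risk (VaR), and their distortion functions are S-shaped. For these risk measures comonotonicity is generally not the worst case, and exact solutions require conditions on the marginals.

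The standard condition is that the marginal densities are decreasing, at least in the tail. Under it, the worst case is known for VaR and RVaR \citep{wang2013,jakobsons2016,blanchet2025}. To our knowledge, no exact solution has been available for a general S-shaped distortion. The VaR formula also led \citet{chen2022} to a surprising comparison: replacing the marginal quantile functions by weighted averages of one another increases the worst-case VaR. They conjectured that the entire set of attainable distributions of $S$ grows under this operation. We make three contributions.

First, we study the \emph{capped tail means}
\[
J_{a,s}(S)=\int_a^1\min\{q_S(u),s\}\d u ,
\]
where $q_S$ is the quantile function of $S$. The lower cutoff $a$ is a probability level, whereas the upper cutoff $s$ is a loss amount. Let $\Gamma(a,s)$ denote the worst-case value. We show that along any curve on which $a$ increases and $s$ decreases, one dependence structure attains $\Gamma(a,s)$ at every point. The corresponding statement with two probability cutoffs, that is, for RVaR over nested intervals, is false.

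Second, we obtain the worst case for every S-shaped distortion. If the spectrum $w$ has level sets $\{w>y\}=(a(y),b(y))$, then
\[
\text{worst-case risk}
=\sup_{s(\cdot)\ \text{nonincreasing}}
\int\Big[\Gamma\big(a(y),s(y)\big)-\big(1-b(y)\big)s(y)\Big]\d y .
\]
The function $\Gamma$ is an explicit finite-dimensional minimum and is concave in $s$. An optimization over all $n$-dimensional copulas thus becomes a concave problem with a monotonicity constraint. A companion formula gives the worst-case expectation of an S-shaped function of $S$.

Third, we settle the conjecture of \citet{chen2022}. It is false for every $n\ge2$, already when the marginals are rescaled copies of one distribution and are averaged with equal weights. Nevertheless, averaging quantile functions increases the worst case of every S-shaped distortion risk measure. The orientation of the S matters, as our counterexample shows that the inequality can be reversed for an inverse S-shaped distortion.

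These results build on several lines of work. Sharp quantile bounds for two risks go back to \citet{makarov1981} and \citet{ruschendorf1982}. For monotone densities, \citet{wang2011}, \citet{wang2013} and \citet{bernard2014} treated identical marginals, and \citet{jakobsons2016} treated heterogeneous ones. These papers introduced the extremal structure in which either one loss is large and the others are small, or the losses add up to a constant. The closest result is that of \citet{blanchet2025}, who derived convolution bounds from an inequality of \citet{embrechts2018} and proved them sharp for VaR and RVaR under decreasing densities. Our first result, restricted to a single pair $(a,s)$, is essentially their theorem; what is new is simultaneous attainment. For general distortions, \citet{cai2018} obtained asymptotic results as $n\to\infty$. \citet{pesenti2025} reduced the problem to the concave envelope of the distortion under a closure property that sets of aggregate distributions need not have. Portfolio consequences of dependence uncertainty are studied by \citet{liu2026}.

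On the technical side, we use the joint mixability theorem of \citet{wang2016} and variational representations of tail means in the style of \citet{rockafellar2000}. We describe the extremal structure by the least element of a convex set that is closed under coordinatewise minima, a device familiar from mathematical programming \citep{cottle1972}. Monotonicity and continuity in $(a,s)$ then follow without solving any differential equation.

Section~\ref{sec:setup} introduces the problem and the conjecture. Section~\ref{sec:general} contains the simultaneous attainment theorem, and Section~\ref{sec:worst} derives the worst-case formulas. Section~\ref{sec:mixture} treats quantile mixtures and gives the counterexample. Section~\ref{sec:conclusion} concludes. Proofs are collected in the appendices.

\section{Distortion Risk Measures and Risk Aggregation}
\label{sec:setup}

All random variables are defined on an atomless probability space, and $n\ge2$. The quantile function of $X$ is $q_X(u)=\inf\{x:\P(X\le x)\ge u\}$ for $u\in(0,1]$. For $\beta\in[0,\infty)^n$ we write $|\beta|=\sum_i\beta_i$.

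\subsection{Distortion Risk Measures}

A \emph{spectrum} is a probability density $w$ on $(0,1)$. It defines the risk measure
\[
\rho_w(X)=\int_0^1q_X(u)w(u)\d u ,
\]
whose distortion function is $h(t)=\int_{1-t}^1w(u)\d u$. We call $w$ \emph{unimodal} if $\{w>y\}$ is an interval for every $y\ge0$. Then $h$ is convex up to some point and concave after it, and we say that $h$ is \emph{S-shaped}. Monotone spectra, the uniform density on an interval (RVaR), and beta densities with both parameters at least one are examples. If instead $w$ first decreases and then increases, $h$ is \emph{inverse S-shaped}.

Let $w$ be unimodal, with essential supremum $\bar y\in(0,\infty]$. For $0<y<\bar y$, let $a(y)<b(y)$ be the endpoints of $\{w>y\}$. Then $a(\cdot)$ is nondecreasing, $b(\cdot)$ is nonincreasing, and $\int_0^{\bar y}(b-a)\d y=1$. If $q_X$ is bounded below on $\{w>0\}$, Fubini's theorem gives
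\begin{equation}
\label{eq:layers}
\rho_w(X)=\int_0^{\bar y}\int_{a(y)}^{b(y)}q_X(u)\d u\d y\in(-\infty,\infty].
\end{equation}
An S-shaped risk measure is therefore a mixture of RVaRs over nested intervals.

\subsection{Aggregation Sets and Quantile Mixtures}

Let $\bF=(F_1,\ldots,F_n)$ be marginal distributions with quantile functions $q_1,\ldots,q_n$. The \emph{aggregation set} $\cD_n(\bF)$ consists of the distributions of all sums $X_1+\cdots+X_n$ with $X_i\sim F_i$. We write $S\in\cD_n(\bF)$ when the law of $S$ belongs to this set. The quantity of interest is
\[
\wrho_w(\bF)=\sup_{S\in\cD_n(\bF)}\rho_w(S).
\]
Throughout, $\alpha\in[0,1)$ is a fixed level below which the spectrum vanishes. When $\alpha=0$, the marginals are taken to be bounded below.

\begin{ass}
\label{ass:convex}
Each $q_i$ is convex on $(\alpha,1)$.
\end{ass}

With $\alpha=0$, this covers every distribution with a nonincreasing density on its support, such as the exponential and Pareto laws, and it allows an atom at the left endpoint. With $\alpha>0$, the density need only be nonincreasing beyond the $\alpha$-quantile. For suitable $\alpha$ this holds for the normal, Student, gamma and lognormal laws. A convex function on a bounded interval is bounded below, so the convention for $\alpha=0$ is automatic under Assumption~\ref{ass:convex}.

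For a doubly stochastic $n\times n$ matrix $\Lambda$, the \emph{quantile mixture} $\Lambda\otimes\bF$ is the vector of distributions with quantile functions $\sum_j\Lambda_{ij}q_j$, $i=1,\ldots,n$. This operation preserves the comonotonic sum and Assumption~\ref{ass:convex}. The following statement is Conjecture~1 of \citet{chen2022}.

\begin{conj}
If $F_1,\ldots,F_n$ have decreasing densities and $\Lambda$ is doubly stochastic, then $\cD_n(\bF)\subset\cD_n(\Lambda\otimes\bF)$.
\end{conj}

The conjecture would imply that the worst case of every law-invariant risk measure increases under quantile mixtures. \citet[Theorem~3]{chen2022} proved this consequence for VaR.

\subsection{Variational Representation}

For $a\in[\alpha,1)$ and $s\in\R$, the capped tail mean of $X$ is
\begin{equation}
\label{eq:J}
J_{a,s}(X)=\int_a^1\min\{q_X(u),s\}\d u
=\max_{\P(A)=1-a}\E\big[\min\{X,s\}\one_A\big].
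\end{equation}
For $a<b\le1$, splitting the integral at $b$ gives
\begin{equation}
\label{eq:variational}
J_{a,s}(X)-(1-b)s
=\int_a^b\min\{q_X(u),s\}\d u-\int_b^1\big(s-q_X(u)\big)_+\d u .
\end{equation}
The right-hand side is at most $\int_a^bq_X$. It equals $\int_a^b\min\{q_X,k\}$ when $s=\min\{q_X(b),k\}$. Hence each layer in \eqref{eq:layers} is a supremum of capped tail means, up to a linear term in $s$.

\section{General Theory for Capped Tail Means}
\label{sec:general}

This section solves the worst-case problem for $J_{a,s}$. We first give an upper bound that holds for arbitrary marginals. We then show that, under Assumption~\ref{ass:convex}, many of these bounds can be attained together.

\subsection{An Upper Bound}

Let $\beta\in[0,\infty)^n$ satisfy $|\beta|\le1-a$, and put $x_i=a+|\beta|-\beta_i$. The \emph{windows} $[x_i,1-\beta_i]$ all have length $1-a-|\beta|$. Define
\begin{equation}
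\label{eq:Gamma}
\Phi_{\bF}(a,s,\beta)=s|\beta|+\sum_{i=1}^n\int_{x_i}^{1-\beta_i}q_i(u)\d u,
\qquad
\Gamma_{\bF}(a,s)=\inf_{\beta\ge0,\ |\beta|\le1-a}\Phi_{\bF}(a,s,\beta).
\end{equation}
When $|\beta|=1-a$, the integrals vanish and $\Phi_{\bF}=(1-a)s$. Thus $\Gamma_{\bF}(a,s)\le(1-a)s$, even if the marginals have infinite means.

\begin{prop}
\label{prop:upper}
For all $S\in\cD_n(\bF)$, $a\in[\alpha,1)$ and $s\in\R$, we have $J_{a,s}(S)\le\Gamma_{\bF}(a,s)$.
\end{prop}

This is a capped version of the inequalities of \citet{embrechts2018} and \citet{blanchet2025}. The top $\beta_i$ fraction of the $i$th loss is charged at the cap $s$, and the remaining losses are charged at the largest values still available.

\subsection{Simultaneous Attainment}

\begin{defn}
A set $\mathcal C\subset[\alpha,1)\times\R$ is a \emph{chain} if $(a-a')(s-s')\le0$ for all $(a,s),(a',s')\in\mathcal C$.
\end{defn}

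Along a chain, the cap falls as the level rises. The next theorem is the main structural result of the paper.

\begin{thm}[Simultaneous worst case]
\label{thm:chain}
Suppose Assumption~\ref{ass:convex} holds. For every chain $\mathcal C$, there exists $S\in\cD_n(\bF)$ such that
\[
J_{a,s}(S)=\Gamma_{\bF}(a,s)\qquad\text{for all }(a,s)\in\mathcal C .
\]
The infimum in \eqref{eq:Gamma} is attained. If $F_1=\cdots=F_n$, it is attained with $\beta_1=\cdots=\beta_n$.
\end{thm}

Two special cases are familiar. The chain $\{0\}\times\R$ gives a sum that maximizes $\E[\min\{S,s\}]$ for every $s$. When the means are finite, this is the smallest sum in convex order, studied by \citet{wang2011} and \citet{jakobsons2016}. A chain $\{a\}\times\R$ gives the worst case of VaR at level $a$ and of RVaR over intervals starting at $a$. Theorem~\ref{thm:chain} allows the level to move along with the cap.

The extremal structure uses up the marginals from the outside in. When the level rises, it forms a scenario from the smallest remaining value of every loss. When the cap falls, it combines the largest remaining value of one loss with the smallest remaining values of the others, so that the total equals the current cap. The two kinds of scenario draw on the same supply of small values, and the chain determines how that supply is shared. The process stops when the remaining losses can be coupled to have a constant sum.

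\section{Worst-Case Values of S-Shaped Criteria}
\label{sec:worst}

We now combine Theorem~\ref{thm:chain} with the representation \eqref{eq:variational}. For a given sum, the best caps decrease as the layers shrink. They therefore trace out a chain.

\subsection{Distortion Risk Measures}

\begin{thm}[Worst-case S-shaped risk]
\label{thm:distortion}
Suppose Assumption~\ref{ass:convex} holds, and let $w$ be a unimodal spectrum that vanishes on $(0,\alpha)$. Then
\begin{equation}
\label{eq:main}
\wrho_w(\bF)=\sup_{s(\cdot)}\int_0^{\bar y}\Big[\Gamma_{\bF}\big(a(y),s(y)\big)-\big(1-b(y)\big)s(y)\Big]\d y ,
\end{equation}
where the supremum is over bounded nonincreasing functions $s:(0,\bar y)\to\R$. Moreover, $\wrho_w(\bF)$ is concave in $(q_1,\ldots,q_n)$ on the set of marginals satisfying Assumption~\ref{ass:convex}.
\end{thm}

Without the monotonicity constraint, the supremum could be taken separately for each $y$. The result would be the average of the worst-case RVaRs of the layers. The constraint thus measures exactly the extent to which those worst cases are incompatible. If $w$ is a step function, concavity lets us take $s(\cdot)$ constant on each layer. Then \eqref{eq:main} is a separable concave program in finitely many ordered variables, the setting of the pool-adjacent-violators algorithm \citep{barlow1972}.

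\subsection{Expected Losses}

The same argument applies with the roles of levels and caps exchanged. Let $f(x)=\int_{-\infty}^xg(t)\d t$, where $g\ge0$ is integrable and unimodal, with bounded support and essential supremum $\bar g>0$. For $0<y<\bar g$, let $\ell(y)<s(y)$ be the endpoints of $\{g>y\}$. Set $\Gamma_{\bF}(1,s)=0$.

\begin{thm}
\label{thm:utility}
Suppose Assumption~\ref{ass:convex} holds with $\alpha=0$. Then
\[
\sup_{S\in\cD_n(\bF)}\E[f(S)]
=\sup_{a(\cdot)}\int_0^{\bar g}\Big[\Gamma_{\bF}\big(a(y),s(y)\big)-\big(1-a(y)\big)\ell(y)\Big]\d y ,
\]
where the supremum on the right is over nondecreasing functions $a:(0,\bar g)\to[0,1]$.
\end{thm}

When $g$ is the indicator of an interval, $f(S)$ is the loss on a reinsurance layer or a credit tranche. Functions $g$ with unbounded support are handled by truncating the support and using monotone convergence.

\subsection{A Pareto Benchmark}
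\label{sec:pareto}

The monotonicity constraint in \eqref{eq:main} can bind in very simple examples. Take $n=2$, $q_1(u)=q_2(u)=1/(1-u)$, and
\[
w=\frac{24}{11}\Big(\one_{(3/8,\,17/24)}+\one_{(7/12,\,17/24)}\Big).
\]
By symmetry,
\[
\Gamma_{\bF}(a,s)=\min_{0<t\le(1-a)/2}\Big\{2ts+2\log\frac{1-a-t}{t}\Big\}.
\]
For $s\ge4/(1-a)$, the minimizer solves $1/t+1/(1-a-t)=s$. Choosing $t=1/8$ in the outer layer and $t=1/6$ in the inner layer gives
\[
\Gamma_{\bF}\big(\tfrac38,s\big)-\tfrac7{24}s\le2\log4-\tfrac{s}{24},
\qquad
\Gamma_{\bF}\big(\tfrac7{12},s\big)-\tfrac7{24}s\le2\log\tfrac32+\tfrac{s}{24},
\]
with equality in both at $s=10$. The cap in the inner layer cannot exceed the cap in the outer layer. Hence $s(\cdot)\equiv10$ is optimal, and
\[
\wrho_w(\bF)=\frac{48}{11}\log6\approx7.82 .
\]
Optimizing the two layers separately leads to $t=7/48$ in each and gives the strictly larger value $\frac{48}{11}\log\frac{299}{49}\approx7.89$. No dependence structure is therefore worst for both RVaRs. Comonotonicity gives only $\frac{48}{11}\log\frac{150}{49}\approx4.88$.

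\section{Quantile Mixtures and Diversification}
\label{sec:mixture}

We return to the conjecture of Section~\ref{sec:setup}. We first show that its prediction is correct for all S-shaped criteria, and then that the conjecture itself is false.

\subsection{Ordering of Worst-Case Values}

\begin{thm}
\label{thm:order}
Let $\Lambda$ be doubly stochastic, and suppose that $\Lambda\otimes\bF$ satisfies Assumption~\ref{ass:convex}, as it does whenever $\bF$ does. Then
\[
\wrho_w(\bF)\le\wrho_w(\Lambda\otimes\bF)
\]
for every unimodal spectrum $w$ that vanishes on $(0,\alpha)$. If $\alpha=0$, the same ordering holds for the worst-case value of $\E[f(S)]$, for every $f$ as in Theorem~\ref{thm:utility}.
\end{thm}

The passage from a bound that is linear in the quantile functions to an ordering under quantile mixtures follows \citet{chen2022}. Theorem~\ref{thm:chain} supplies the sharpness needed to carry it beyond a single quantile or RVaR.

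For $\lambda\in[0,\infty)^n$, let $\bF^{\lambda}$ denote the marginals of $(\lambda_1X,\ldots,\lambda_nX)$ with $X\sim F$. If $\gamma$ is majorized by $\lambda$, then $\gamma=\Lambda\lambda$ for some doubly stochastic $\Lambda$, so $\bF^{\gamma}=\Lambda\otimes\bF^{\lambda}$. This gives the following consequence for portfolios.

\begin{cor}[Diversification raises worst-case S-shaped risk]
Suppose the quantile function of $F$ is convex on $(\alpha,1)$, and let $w$ be as in Theorem~\ref{thm:order}. If $\gamma$ is majorized by $\lambda$, then $\wrho_w(\bF^{\lambda})\le\wrho_w(\bF^{\gamma})$. In particular, for a fixed total position, equal weights have the largest worst-case risk.
\end{cor}

\subsection{A Counterexample to the Conjecture}

\begin{thm}
\label{thm:counter}
Let $n\ge2$ and $\delta=10^{-4}n^{-2}$. Let $F$ have quantile function $(nu-n+1)_++\delta u$, so that $F$ has a bounded nonincreasing density on a bounded interval. Put
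\[
\lambda=\Big(\frac{17}{16},\frac{15}{16},1,\ldots,1\Big),
\qquad
w\ \propto\ \one_{(0,\,1/8)}+\frac1{16}\one_{(1-1/(32n),\,1)} .
\]
Then
\[
\wrho_w(\bF^{\lambda})>\wrho_w(F,\ldots,F).
\]
Consequently, $\cD_n(\bF^{\lambda})\not\subset\cD_n(\Lambda\otimes\bF^{\lambda})$ for the matrix $\Lambda$ with all entries equal to $1/n$.
\end{thm}

The mechanism is clearest when $\delta=0$, so that each loss is positive with probability $1/n$. The weight on the low quantiles rewards a sum that is rarely near zero, which favors losses that never occur together. The weight on the high quantiles rewards a sum that is sometimes large. With identical marginals, a larger sum requires two losses to coincide, and this is too costly at the low quantiles. Unequal scales produce larger sums while keeping the losses apart. The spectrum here is inverse S-shaped, so unimodality cannot be dropped from Theorem~\ref{thm:order}.

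\section{Conclusion}
\label{sec:conclusion}

We have determined the worst case of every S-shaped distortion risk measure with a spectral density when the marginals have decreasing densities. The solution rests on cutting each layer of the spectrum at a probability level from below and at a loss amount from above. In these coordinates the worst cases of all layers are compatible, and a concave problem in one monotone function remains.

The same structure identifies a large part of what is true in the quantile mixture conjecture. The aggregation set need not grow, but every S-shaped criterion behaves as though it did. We do not characterize all criteria with this property, and we have no general formula for inverse S-shaped distortions. Marginals whose densities are not monotone over the relevant levels also remain open.

\begin{thebibliography}{99}

\bibitem[Acerbi(2002)]{acerbi2002}
C.~Acerbi. Spectral measures of risk: A coherent representation of subjective risk aversion. \emph{Journal of Banking \& Finance}, 26:1505--1518, 2002.

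\bibitem[Barlow et~al.(1972)]{barlow1972}
R.~E. Barlow, D.~J. Bartholomew, J.~M. Bremner, and H.~D. Brunk. \emph{Statistical Inference under Order Restrictions}. Wiley, 1972.

\bibitem[Bernard et~al.(2014)]{bernard2014}
C.~Bernard, X.~Jiang, and R.~Wang. Risk aggregation with dependence uncertainty. \emph{Insurance: Mathematics and Economics}, 54:93--108, 2014.

\bibitem[Blanchet et~al.(2025)]{blanchet2025}
J.~Blanchet, H.~Lam, Y.~Liu, and R.~Wang. Convolution bounds on quantile aggregation. \emph{Operations Research}, 2025.

\bibitem[Cai et~al.(2018)]{cai2018}
J.~Cai, H.~Liu, and R.~Wang. Asymptotic equivalence of risk measures under dependence uncertainty. \emph{Mathematical Finance}, 28:29--49, 2018.

\bibitem[Chen et~al.(2022)]{chen2022}
Y.~Chen, P.~Liu, Y.~Liu, and R.~Wang. Ordering and inequalities for mixtures on risk aggregation. \emph{Mathematical Finance}, 32:421--451, 2022. arXiv:2007.12338.

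\bibitem[Cont et~al.(2010)]{cont2010}
R.~Cont, R.~Deguest, and G.~Scandolo. Robustness and sensitivity analysis of risk measurement procedures. \emph{Quantitative Finance}, 10:593--606, 2010.

\bibitem[Cottle and Veinott(1972)]{cottle1972}
R.~W. Cottle and A.~F. Veinott. Polyhedral sets having a least element. \emph{Mathematical Programming}, 3:238--249, 1972.

\bibitem[Embrechts et~al.(2018)]{embrechts2018}
P.~Embrechts, H.~Liu, and R.~Wang. Quantile-based risk sharing. \emph{Operations Research}, 66:936--949, 2018.

\bibitem[Jakobsons et~al.(2016)]{jakobsons2016}
E.~Jakobsons, X.~Han, and R.~Wang. General convex order on risk aggregation. \emph{Scandinavian Actuarial Journal}, 2016:713--740, 2016.

\bibitem[Liu and Liu(2026)]{liu2026}
P.~Liu and Y.~Liu. Portfolio diversification and concentration under dependence uncertainty: A majorization approach. arXiv:2609.04496, 2026.

\bibitem[Makarov(1981)]{makarov1981}
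G.~D. Makarov. Estimates for the distribution function of a sum of two random variables when the marginal distributions are fixed. \emph{Theory of Probability and Its Applications}, 26:803--806, 1981.

\bibitem[Pesenti et~al.(2025)]{pesenti2025}
S.~M. Pesenti, Q.~Wang, and R.~Wang. Optimizing distortion riskmetrics with distributional uncertainty. \emph{Mathematical Programming}, 2025.

\bibitem[Rockafellar and Uryasev(2000)]{rockafellar2000}
R.~T. Rockafellar and S.~Uryasev. Optimization of conditional value-at-risk. \emph{Journal of Risk}, 2:21--41, 2000.

\bibitem[R\"uschendorf(1982)]{ruschendorf1982}
L.~R\"uschendorf. Random variables with maximum sums. \emph{Advances in Applied Probability}, 14:623--632, 1982.

\bibitem[Wang and Wang(2011)]{wang2011}
B.~Wang and R.~Wang. The complete mixability and convex minimization problems with monotone marginal densities. \emph{Journal of Multivariate Analysis}, 102:1344--1360, 2011.

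\bibitem[Wang and Wang(2016)]{wang2016}
B.~Wang and R.~Wang. Joint mixability. \emph{Mathematics of Operations Research}, 41:808--826, 2016.

\bibitem[Wang et~al.(2013)]{wang2013}
R.~Wang, L.~Peng, and J.~Yang. Bounds for the sum of dependent risks and worst Value-at-Risk with monotone marginal densities. \emph{Finance and Stochastics}, 17:395--417, 2013.

\end{thebibliography}

\newpage
\appendix

\section{Proofs for Section~\ref{sec:general}}

Every element of $\cD_n(\bF)$ is the law of $\sum_iq_i(U_i)$ for some vector $U=(U_1,\ldots,U_n)$ with standard uniform coordinates. We call the law of $U$ a copula, and we drop the subscript $\bF$ when no confusion can arise.

\subsection{Proof of Proposition~\ref{prop:upper}}

\begin{proof}
Fix $\beta$ with $\Phi(a,s,\beta)<\infty$ and an event $A$ of probability $1-a$. The event $A\cap\bigcup_i\{U_i>1-\beta_i\}$ has probability at most $|\beta|$. Enlarge it to an event $T\subset A$ of probability exactly $|\beta|$, and let $M=A\setminus T$. Then $\P(M)=1-a-|\beta|$, and $U_i\le1-\beta_i$ on $M$. Since $q_i$ is nondecreasing,
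\[
\E[q_i(U_i)\one_M]\le\int_{1-\beta_i-\P(M)}^{1-\beta_i}q_i(u)\d u=\int_{x_i}^{1-\beta_i}q_i(u)\d u .
\]
Bounding $\min\{S,s\}$ by $s$ on $T$ and by $S$ on $M$ gives $\E[\min\{S,s\}\one_A]\le\Phi(a,s,\beta)$. The claim follows from \eqref{eq:J}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:chain}}

The proof uses the following result and Lemma~\ref{lem:least} below.

\begin{thm}[{\citealp[Theorem~3.2]{wang2016}}]
\label{thm:mix}
For $i=1,\ldots,n$, let $G_i$ have a nonincreasing density on its bounded support $[l_i,r_i]$, and let $\mu_i$ be its mean. There exist $Y_i\sim G_i$ with constant sum if and only if
\[
\sum_{i=1}^nl_i+\max_{i}(r_i-l_i)\le\sum_{i=1}^n\mu_i .
\]
\end{thm}

Call the marginals \emph{regular} if each $q_i$ is bounded, convex and strictly increasing on $(\alpha,1)$. In that case we extend $q_i$ continuously to $[\alpha,1]$. For $a\ge\alpha$ and $\beta\ge0$ with $a+|\beta|\le1$, define
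\begin{equation}
\label{eq:sigma}
\sigma_i(a,\beta)=q_i(1-\beta_i)+\sum_{j\ne i}q_j(x_j),
\qquad x_j=a+|\beta|-\beta_j .
\end{equation}
This is the sum obtained by taking the top of the $i$th window and the bottoms of the others. Let
\begin{align*}
\cK(a,s)&=\{\beta\ge0:\ a+|\beta|\le1,\ \sigma_i(a,\beta)\le s\text{ for all }i\},\\
\cP&=\{(a,s)\in[\alpha,1]\times\R:\ \cK(a,s)\ne\emptyset\},\\
\cO&=\{(a,s)\in[\alpha,1]\times\R:\ \Gamma(a,s)<(1-a)s\}.
\end{align*}
Lemma~\ref{lem:least} shows that $\cK(a,s)$ has a least element $\beta^*(a,s)$ for $(a,s)\in\cP$, and it records the properties of this element.

\begin{proof}[Proof of Theorem~\ref{thm:chain}]
In Steps 1--4, the marginals are regular and the chain is finite. Steps 5 and 6 remove these restrictions. By Proposition~\ref{prop:upper}, it suffices throughout to obtain $J_{a,s}(S)\ge\Gamma(a,s)$.

\paragraph{Step 1: A path through the chain.}
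List the chain as $(a_1,s_1),\ldots,(a_m,s_m)$, with $a_k$ nondecreasing and $s_k$ nonincreasing. Add the two points
\[
(a_0,s_0)=\Big(\alpha,\ 1+\max\Big\{s_1,\sum_iq_i(1)\Big\}\Big),
\qquad
(a_{m+1},s_{m+1})=\Big(a_m,\ \min\Big\{s_m,\sum_iq_i(\alpha)\Big\}\Big).
\]
Let $(a(\tau),s(\tau))$, $0\le\tau\le m+1$, be the piecewise linear path through these points. At the first point, $0\in\cK(a_0,s_0)$ and $\Phi(a_0,s_0,0)<(1-a_0)s_0$, so the path starts in $\cO$. At the last point, $\sum_iq_i\ge s_{m+1}$ on all windows. Hence $\Phi\ge(1-a_{m+1})s_{m+1}$ for every $\beta$, and the path ends outside $\cO$.

Since $\Gamma$ is continuous, there is a first time $\tau_*>0$ at which the path is outside $\cO$. Write $(a_*,s_*)=(a(\tau_*),s(\tau_*))$. By Lemma~\ref{lem:least}, the path lies in $\cP$ on $[0,\tau_*]$. The function
\[
\beta(\tau)=\beta^*(a(\tau),s(\tau)),\qquad0\le\tau\le\tau_*,
\]
is continuous and nondecreasing, with $\beta(0)=0$. Moreover,
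\begin{equation}
\label{eq:tight}
\Phi\big(a(\tau),s(\tau),\beta(\tau)\big)=\Gamma\big(a(\tau),s(\tau)\big),
\qquad0\le\tau\le\tau_* .
\end{equation}
For $\tau<\tau_*$ this is Lemma~\ref{lem:least}(iv), and at $\tau_*$ it follows by continuity. At $\tau_*$, both sides equal $(1-a_*)s_*$. Put
\[
x_j(\tau)=a(\tau)+\sum_{i\ne j}\beta_i(\tau),
\qquad
L_*=1-a_*-|\beta(\tau_*)| .
\]

\paragraph{Step 2: The terminal windows.}
Suppose $L_*>0$. Let $G_i$ be the law of $q_i(V_i)$, where $V_i$ is uniform on $[x_i(\tau_*),1-\beta_i(\tau_*)]$. Its quantile function is continuous, convex and strictly increasing, so $G_i$ has a nonincreasing density on its bounded support. In the notation of Theorem~\ref{thm:mix}, \eqref{eq:tight} at $\tau_*$ reads
\[
s_*|\beta(\tau_*)|+L_*\sum_i\mu_i=(1-a_*)s_*,
\]
and therefore $\sum_i\mu_i=s_*$. On the other hand,
\[
\sum_il_i+\max_i(r_i-l_i)=\max_i\sigma_i\big(a_*,\beta(\tau_*)\big)\le s_* .
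\]
By Theorem~\ref{thm:mix}, we can couple $V_1,\ldots,V_n$ so that $\sum_iq_i(V_i)=s_*$ almost surely. If $L_*=0$, this step and the central part below are omitted.

\paragraph{Step 3: The copula.}
We define $U$ on a disjoint union of parts of four types. Here $\mathrm{d}a$ and $\mathrm{d}\beta_i$ denote Stieltjes measures on $[0,\tau_*]$.
\begin{itemize}
\item The \emph{initial part} is $(0,\alpha)$ with Lebesgue measure. At $u$, set $U=(u,\ldots,u)$.
\item The \emph{lower part} is $[0,\tau_*]$ with measure $\mathrm{d}a$. At $\tau$, set $U_j=x_j(\tau)$ for all $j$.
\item The \emph{$i$th upper part}, for $i=1,\ldots,n$, is $[0,\tau_*]$ with measure $\mathrm{d}\beta_i$. At $\tau$, set $U_i=1-\beta_i(\tau)$ and $U_j=x_j(\tau)$ for $j\ne i$.
\item The \emph{central part} has mass $L_*$. On it, $U$ has the law of $V$ from Step 2.
\end{itemize}
The total mass is $\alpha+(a_*-\alpha)+|\beta(\tau_*)|+L_*=1$.

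A continuous nondecreasing function maps its own Stieltjes measure to Lebesgue measure on its range. Since $\mathrm{d}x_j=\mathrm{d}a+\sum_{i\ne j}\mathrm{d}\beta_i$, the lower part and the upper parts with $i\ne j$ together give $U_j$ Lebesgue measure on $[\alpha,x_j(\tau_*)]$. The $j$th upper part gives Lebesgue measure on $[1-\beta_j(\tau_*),1]$. The initial and central parts supply the two remaining intervals. Hence each $U_j$ is standard uniform.

Let $S=\sum_jq_j(U_j)$. At the point $\tau$ of the $i$th upper part, $S=\sigma_i(a(\tau),\beta(\tau))$. The set $\{\beta_i=0\}$ is null for $\mathrm{d}\beta_i$, so Lemma~\ref{lem:least}(iii) gives $S=s(\tau)$ almost everywhere on this part. At the point $\tau$ of the lower part, $S\le\sigma_1(a(\tau),\beta(\tau))\le s(\tau)$. On the central part, $S=s_*$.

\paragraph{Step 4: Attainment.}
Fix $\tau_0\le\tau_*$. Let $T$ consist of the points of the upper parts with $\tau\le\tau_0$. Let $M$ consist of the central part and the points of the lower and upper parts with $\tau>\tau_0$. Then
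\[
\P(T)=|\beta(\tau_0)|,\qquad\P(T\cup M)=1-a(\tau_0).
\]
Because $s(\cdot)$ is nonincreasing, $S\ge s(\tau_0)$ on $T$ and $S\le s(\tau_0)$ on $M$, almost surely. By the calculation in Step 3, the distribution of $U_j$ on $M$ is Lebesgue measure on $[x_j(\tau_0),1-\beta_j(\tau_0)]$. Therefore
\[
J_{a(\tau_0),s(\tau_0)}(S)
\ge\E\big[\min\{S,s(\tau_0)\}\one_{T\cup M}\big]
=\Phi\big(a(\tau_0),s(\tau_0),\beta(\tau_0)\big),
\]
which equals $\Gamma(a(\tau_0),s(\tau_0))$ by \eqref{eq:tight}.

A point $(a,s)$ of the path after time $\tau_*$ has $a\ge a_*$ and $s\le s_*$. On the upper and central parts, which have total mass $1-a_*$, we have $S\ge s_*$. Thus $J_{a,s}(S)=(1-a)s\ge\Gamma(a,s)$. This proves simultaneous attainment for regular marginals and finite chains.

For regular marginals, the infimum in \eqref{eq:Gamma} is attained at $\beta^*(a,s)$ if $(a,s)\in\cO$, and otherwise at $\beta_i\equiv(1-a)/n$. If the marginals are identical, then $\cK(a,s)$ is invariant under permutations, so its least element has equal coordinates.

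\paragraph{Step 5: General marginals.}
The set of copulas is compact under weak convergence. For fixed marginals, $J_{a,s}(\sum_iq_i(U_i))$ is upper semicontinuous in the copula. Indeed, each $q_i$ is continuous almost everywhere, so weak convergence of copulas gives weak convergence of the sums. Their quantile functions then converge almost everywhere, and Fatou's lemma applies because $\min\{q_S,s\}\le s$.

Now let $\bF$ satisfy Assumption~\ref{ass:convex}, and put $u_k=1-(1-\alpha)/(k+1)$. Replace $q_i$ on $(u_k,1)$ by a tangent line at $u_k$, and then subtract $(1-u)/k$ on all of $(0,1)$. The resulting quantile functions $q_i^{(k)}$ are regular, satisfy $q_i^{(k)}\le q_i$, and converge pointwise to $q_i$. They are bounded below on $(\alpha,1)$, uniformly in $k$. Denote the corresponding functions in \eqref{eq:Gamma} by $\Phi^{(k)}$ and $\Gamma^{(k)}$. Clearly $\Gamma^{(k)}\le\Gamma$.

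Fix $(a,s)$, and let $\beta^{(k)}$ minimize $\Phi^{(k)}(a,s,\cdot)$. Along any subsequence on which $\beta^{(k)}\to\beta$, Fatou's lemma gives
\[
\liminf_k\Gamma^{(k)}(a,s)\ge\Phi(a,s,\beta)\ge\Gamma(a,s).
\]
By compactness, $\Gamma^{(k)}(a,s)\to\Gamma(a,s)$, and every limit point $\beta$ is a minimizer. For identical marginals we may take $\beta^{(k)}$, and hence $\beta$, to have equal coordinates.

Given a finite chain, let $U^{(k)}$ be constructed as above for the marginals $q^{(k)}$. At each point of the chain,
\[
J_{a,s}\Big(\sum_iq_i(U_i^{(k)})\Big)
\ge J_{a,s}\Big(\sum_iq_i^{(k)}(U_i^{(k)})\Big)=\Gamma^{(k)}(a,s).
\]
By upper semicontinuity, any weak limit point of these copulas attains $\Gamma(a,s)$ at every point of the chain.

\paragraph{Step 6: General chains.}
For each $(a,s)\in\mathcal C$, the set of copulas with $J_{a,s}\ge\Gamma(a,s)$ is closed. By Step 5, any finitely many of these sets have a common point. By compactness, all of them do.
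\end{proof}

\subsection{An Auxiliary Lemma}

\begin{lem}
\label{lem:least}
Suppose the marginals are regular. Then $\Gamma$ is continuous on $[\alpha,1]\times\R$, the set $\cP$ is closed and convex, and $\cK(a,s)$ has a least element $\beta^*(a,s)$ for each $(a,s)\in\cP$. Moreover:
\begin{itemize}
\item[(i)] If $(a,s)\in\cP$, $\alpha\le a'\le a$ and $s'\ge s$, then $(a',s')\in\cP$ and $\beta^*(a',s')\le\beta^*(a,s)$.
\item[(ii)] The map $\beta^*$ is continuous on every line segment contained in $\cP$.
\item[(iii)] If $\beta_i^*(a,s)>0$, then $\sigma_i(a,\beta^*(a,s))=s$.
\item[(iv)] $\cO\subset\cP$, and $\Phi(a,s,\beta^*(a,s))=\Gamma(a,s)$ for all $(a,s)\in\cO$.
\end{itemize}
\end{lem}

\begin{proof}
Write $\beta=(1-a)\gamma$ with $\gamma\ge0$ and $|\gamma|\le1$. This expresses $\Gamma$ as the minimum of a continuous function over a fixed compact set, so $\Gamma$ is continuous.

By \eqref{eq:sigma}, $\sigma_i$ is continuous and jointly convex in $(a,\beta)$. It is also nondecreasing in $a$ and in $\beta_k$ for each $k\ne i$. The set $\{(a,s,\beta):\beta\in\cK(a,s)\}$ is therefore closed and convex. Since $\beta$ is bounded, its projection $\cP$ is closed and convex as well.

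Let $\beta,\beta'\in\cK(a,s)$, and let $\beta''$ be their coordinatewise minimum. Fix $i$ and suppose, without loss of generality, that $\beta_i''=\beta_i$. The other coordinates of $\beta''$ are at most those of $\beta$, so $\sigma_i(a,\beta'')\le\sigma_i(a,\beta)\le s$. Thus $\cK(a,s)$ is closed under coordinatewise minima. A minimizer of $|\beta|$ over this compact set is then its least element.

Part (i) follows from the inclusion $\cK(a,s)\subset\cK(a',s')$.

For (ii), take two points of $\cP$ and a convex combination of them. The same combination of their least elements belongs to the corresponding set $\cK$, so each coordinate of $\beta^*$ is convex on $\cP$. If $(a_k,s_k)\to(a,s)$ in $\cP$, every limit point of $\beta^*(a_k,s_k)$ belongs to $\cK(a,s)$. Hence each coordinate is lower semicontinuous. A finite, convex, lower semicontinuous function on a closed segment is continuous.

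For (iii), suppose that $\beta_i^*>0$ and $\sigma_i(a,\beta^*)<s$. A small decrease of the $i$th coordinate preserves this strict inequality and does not increase any $\sigma_k$ with $k\ne i$. This contradicts the minimality of $\beta^*$.

For (iv), note that $\Phi$ is continuously differentiable in $\beta$, with
\[
\frac{\partial\Phi}{\partial\beta_i}(a,s,\beta)=s-\sigma_i(a,\beta).
\]
Let $(a,s)\in\cO$, and let $\beta^\circ$ minimize $\Phi(a,s,\cdot)$. Since $\Phi=(1-a)s$ on the face $|\beta|=1-a$, we have $|\beta^\circ|<1-a$. Every coordinate of $\beta^\circ$ can thus be increased, so all partial derivatives at $\beta^\circ$ are nonnegative. That is, $\beta^\circ\in\cK(a,s)$, and hence $(a,s)\in\cP$. The segment from $\beta^*$ to $\beta^\circ$ lies in $\cK(a,s)$ and has a nonnegative direction vector. Therefore $\Phi$ is nondecreasing along it, and $\Phi(a,s,\beta^*)\le\Phi(a,s,\beta^\circ)=\Gamma(a,s)$.
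\end{proof}

\section{Proofs for Section~\ref{sec:worst}}

\subsection{Proof of Theorem~\ref{thm:distortion}}
\label{app:distortion}

\begin{proof}
Let $R$ denote the right-hand side of \eqref{eq:main}. For bounded $s(\cdot)$, the integrand is at most $(b(y)-a(y))\sup|s|$, which is integrable. The integral is thus well defined in $[-\infty,\infty)$.

\paragraph{Lower bound.}
Fix a bounded nonincreasing $s(\cdot)$. The set $\{(a(y),s(y)):0<y<\bar y\}$ is a chain. Let $S$ be the sum supplied by Theorem~\ref{thm:chain}. By \eqref{eq:variational}, for every $y$,
\[
\int_{a(y)}^{b(y)}q_S(u)\d u
\ge J_{a(y),s(y)}(S)-(1-b(y))s(y)
=\Gamma\big(a(y),s(y)\big)-(1-b(y))s(y).
\]
The equality also shows that the integrand in \eqref{eq:main} is measurable. Integrating and using \eqref{eq:layers} gives $\wrho_w(\bF)\ge R$.

\paragraph{Upper bound.}
Let $X$ be any random variable whose quantile function is bounded below on $(\alpha,1)$ and which satisfies
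\begin{equation}
\label{eq:dominated}
J_{a,s}(X)\le\Gamma_{\bF}(a,s)\qquad\text{for all }(a,s)\in[\alpha,1)\times\R .
\end{equation}
By Proposition~\ref{prop:upper}, this includes every $S\in\cD_n(\bF)$. The function $s_k(y)=\min\{q_X(b(y)),k\}$ is bounded and nonincreasing. By \eqref{eq:layers} and \eqref{eq:variational},
\[
\rho_w(\min\{X,k\})
=\int_0^{\bar y}\Big[J_{a(y),s_k(y)}(X)-(1-b(y))s_k(y)\Big]\d y\le R .
\]
Letting $k\to\infty$, monotone convergence gives $\rho_w(X)\le R$.

\paragraph{Concavity.}
For fixed $a$, $\Gamma$ is an infimum of functions that are linear in $(s,q_1,\ldots,q_n)$. The integral in \eqref{eq:main} is therefore jointly concave in $s(\cdot)$ and $(q_1,\ldots,q_n)$. Taking the supremum over the convex set of admissible $s(\cdot)$ preserves concavity in the quantile functions.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:utility}}
\label{app:utility}

\begin{proof}
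Set $J_{1,s}=0$. Integrating over the level sets of $g$ gives
\[
f(x)=\int_0^{\bar g}\big(\min\{x,s(y)\}-\ell(y)\big)_+\d y .
\]
For $\ell<s$ and any $X$ that is bounded below,
\begin{equation}
\label{eq:layerloss}
\E\big(\min\{X,s\}-\ell\big)_+
=\max_{0\le a\le1}\big[J_{a,s}(X)-(1-a)\ell\big],
\end{equation}
with the maximum attained at $a=\P(X\le\ell)$. Indeed, the expression in brackets integrates the nondecreasing function $\min\{q_X,s\}-\ell$ over $(a,1)$.

The function $\ell(\cdot)$ is nondecreasing and $s(\cdot)$ is nonincreasing. For any nondecreasing $a(\cdot)$, the points $(a(y),s(y))$ with $a(y)<1$ thus form a chain. Applying \eqref{eq:layerloss} to the sum from Theorem~\ref{thm:chain} and integrating in $y$ gives the lower bound. Conversely, suppose that $X$ is bounded below and satisfies \eqref{eq:dominated}. The choice $a(y)=\P(X\le\ell(y))$ is nondecreasing, and \eqref{eq:layerloss} shows that $\E[f(X)]$ is at most the stated supremum. This applies to every $S\in\cD_n(\bF)$.
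\end{proof}

\section{Proofs for Section~\ref{sec:mixture}}

\subsection{Proof of Theorem~\ref{thm:order}}

\begin{proof}
Let $\bG=\Lambda\otimes\bF$. By Birkhoff's theorem, there are positive weights $\omega_\pi$ summing to one, indexed by a set of permutations, such that the $i$th quantile function of $\bG$ is $\sum_\pi\omega_\pi q_{\pi(i)}$. Let $\bF_\pi=(F_{\pi(1)},\ldots,F_{\pi(n)})$. Since $\Gamma_{\bF_\pi}=\Gamma_{\bF}$, every admissible $\beta$ satisfies
\[
\Phi_{\bG}(a,s,\beta)=\sum_\pi\omega_\pi\Phi_{\bF_\pi}(a,s,\beta)\ge\Gamma_{\bF}(a,s).
\]
Hence $\Gamma_{\bF}\le\Gamma_{\bG}$. By Proposition~\ref{prop:upper}, every $S\in\cD_n(\bF)$ satisfies \eqref{eq:dominated} with $\bG$ in place of $\bF$. Its quantile function is bounded below on $(\alpha,1)$. The upper-bound arguments in Appendices~\ref{app:distortion} and~\ref{app:utility} then bound $\rho_w(S)$ and $\E[f(S)]$ by the corresponding formulas for $\bG$. By Theorems~\ref{thm:distortion} and~\ref{thm:utility}, these formulas equal the worst-case values over $\cD_n(\bG)$.
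\end{proof}

\subsection{Proof of Theorem~\ref{thm:counter}}

\begin{proof}
Put $a=1/8$, $c=1/16$ and $\eta=1/(32n)$, and define
\[
\psi(S)=\int_0^aq_S(u)\d u+c\int_{1-\eta}^1q_S(u)\d u .
\]
Then $\rho_w$ is a positive multiple of $\psi$. We first consider the distribution $F_0$ with quantile function $(nu-n+1)_+$. It is uniform on $[0,1]$ with probability $1/n$ and is zero otherwise.

\paragraph{Identical marginals.}
We claim that every $S=\sum_iX_i$ with $X_i\sim F_0$ satisfies
\begin{equation}
\label{eq:hom}
\psi(S)\le\frac{a^2}{2}+c\eta .
\end{equation}
If $\varphi$ is subadditive on $[0,\infty)$ and $\varphi(0)=0$, then
\begin{equation}
\label{eq:subadd}
\E[\varphi(S)]\le\sum_i\E[\varphi(X_i)]=\int_0^1\varphi(t)\d t .
\end{equation}
Let $x=q_S(a)$ and $v=1-\eta$. Since $\E[S]=1/2$, we have $x(1-a)\le1/2$, so $x\le4/7<v$. Also,
\begin{equation}
\label{eq:twotails}
\int_0^aq_S=\E[\min\{S,x\}]-(1-a)x,
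\qquad
\int_{1-\eta}^1q_S\le\eta v+\E(S-v)_+ .
\end{equation}

Suppose first that $x\ge c$. Let $\varphi(t)=\min\{t,x\}+c(t-v)_+$. The ratio $\varphi(t)/t$ equals $1$ on $(0,x]$, equals $x/t$ on $[x,v]$, and equals $c+(x-cv)/t$ on $[v,\infty)$. It is nonincreasing because $x\ge cv$, so $\varphi$ is subadditive. By \eqref{eq:subadd} and \eqref{eq:twotails},
\[
\psi(S)\le x-\frac{x^2}2+\frac{c\eta^2}2-(1-a)x+c\eta v
=ax-\frac{x^2}{2}+c\Big(\eta-\frac{\eta^2}2\Big)
\le\frac{a^2}2+c\eta .
\]

Suppose next that $x<c=a/2$. Applying \eqref{eq:subadd} to $\varphi(t)=\min\{t,x\}$ gives
\[
\int_0^aq_S\le ax-\frac{x^2}2\le\frac{3a^2}8 .
\]
Since $S\le n$, the second term of $\psi(S)$ is at most $cn\eta=1/512=a^2/8$. This proves \eqref{eq:hom} in both cases.

\paragraph{Unequal scales.}
Partition the probability space into events $E_1,\ldots,E_n$ of probability $1/n$ each, and let $V$ be an independent standard uniform variable. Then $V\one_{E_i}\sim F_0$. Consider $S'=\sum_i\lambda_iV\one_{E_i}$. On $[0,15/16]$, its density is the constant
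\[
H=\frac1n\sum_i\frac1{\lambda_i}=1+\frac{2}{255n}.
\]
Using $1/H\ge2-H$, we obtain
\[
\int_0^aq_{S'}=\frac{a^2}{2H}\ge\frac{a^2}2-\frac{1}{16320\,n}.
\]
The event $E_1\cap\{V>1-n\eta\}$ has probability $\eta$, so
\[
\int_{1-\eta}^1q_{S'}\ge\eta\cdot\frac{17}{16}\Big(1-\frac{n\eta}2\Big)=\frac{1071}{1024}\,\eta .
\]
It follows that
\begin{equation}
\label{eq:het}
\psi(S')-\Big(\frac{a^2}2+c\eta\Big)
\ge\frac1n\Big(\frac{47}{524288}-\frac1{16320}\Big)
>\frac{2.8\times10^{-5}}{n}.
\end{equation}

\paragraph{Removing the atom.}
For a fixed copula, replacing $F_0$ by $F$ increases either sum by an amount between $0$ and $n\delta$. It therefore increases $\psi$ by at most
\[
(a+c\eta)\,n\delta<\frac{n\delta}{7}<\frac{1.5\times10^{-5}}{n}.
\]
Together with \eqref{eq:hom} and \eqref{eq:het}, this gives $\wrho_w(\bF^{\lambda})>\wrho_w(F,\ldots,F)$. Finally, the entries of $\lambda$ average to one, so $\Lambda\otimes\bF^{\lambda}=(F,\ldots,F)$ when all entries of $\Lambda$ equal $1/n$. The conjectured inclusion would contradict the strict inequality.
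\end{proof}

\end{document}
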